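\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{con}[prop]{Construction}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Cone}{Cone}
\def\G{\Gamma}
\def\Co{\mathbb C}
\def\Ro{\mathbb R}
\def\Qo{\mathbb Q}
\def\Zo{\mathbb Z}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\dd}{\partial}
\newcommand{\Th}{\widehat{T}}

\begin{document}

\title{When is a graph stably like a manifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

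\begin{abstract}
The graph of a GKM manifold is orientable, and its rational equivariant cohomology is a free module. We prove that these two conditions are stably sufficient, in every dimension and for a torus of any rank: a GKM graph satisfies them if and only if its product with the graph of some linear sphere comes from a closed simply connected GKM manifold. If the graph is $j$-independent and $j\leqslant 4$, the action can be made $j$-independent as well. Neither the stabilization nor the bound on $j$ can be dropped. For $n\geqslant 11$ and $5\leqslant k\leqslant n$ we construct a $k$-independent $n$-valent graph of rank $k$ which satisfies both conditions but comes from no GKM manifold. The obstruction takes values in the rational homology cobordism group of $3$-manifolds modulo lens spaces.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

A closed connected orientable manifold $X^{2n}$ with a smooth action of a compact torus $T=T^k$ is a \emph{GKM manifold} if the fixed points are isolated, the tangent weights at each of them are pairwise linearly independent, and $H^{\odd}(X;\Qo)=0$. The orbits of dimension at most one then form a graph of $2$-spheres. This graph, labelled by the weights, determines the rational cohomology of $X$~\cite{GKM}. Guillemin and Zara~\cite{GZ} axiomatized such graphs and showed that much of the theory survives without a manifold. The \emph{realization problem} asks which abstract GKM graphs come from GKM manifolds, see~\cite{GKZsurvey,GKZor}.

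We consider this problem for graphs of arbitrary dimension $n$ and rank $k$. Two basic conditions on a graph $\G$ are known to be necessary.
\begin{enumerate}
\item The equivariant cohomology $H_T^*(\G)$ is a free module over $H^*(BT)$.
\item The graph is \emph{orientable}. In the presence of item 1, this is equivalent to Poincar\'e duality in the ordinary cohomology of $\G$~\cite[Thm.1.1]{GKZor}.
\end{enumerate}

Let $V\neq0$ be a complex representation of $T$ with weights $\beta_1,\ldots,\beta_l$. Take two copies of $\G$ and join the two copies of each vertex by $l$ edges labelled $\beta_1,\ldots,\beta_l$. Denote the result by $\G_V$. It is the product of $\G$ with the graph of the sphere $S(V\oplus\Ro)$. A graph or an action is \emph{$j$-independent} if any $\leqslant j$ weights at a vertex are linearly independent, so that every GKM graph is $2$-independent. Our main result says that, up to this stabilization, conditions 1 and 2 are the only ones.

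\begin{thmM}\label{thmStable}
Let $\G$ be a $j$-independent GKM graph of rank $k$, where $2\leqslant j\leqslant\min(4,k)$. The following conditions are equivalent.
\begin{enumerate}
\item $\G$ is orientable and $H_T^*(\G)$ is a free $H^*(BT)$-module.
\item For some $V$, the graph $\G_V$ is the graph of a GKM manifold.
\item For some $V$, the graph $\G_V$ is the graph of a simply connected GKM manifold with an effective $j$-independent action.
\end{enumerate}
\end{thmM}

No assumption is made on the complexity $n-k$, on finite stabilizers, or on the existence of consistent signs of the labels.

The closest earlier results are the following. Guillemin and Zara~\cite{GZ} realized a graph in an open manifold, with no control of its cohomology. Goertsches, Konstantis and Zoller~\cite{GKZ6} proved that conditions 1 and 2 are sufficient, without stabilization, for $(n,k)=(3,2)$. In~\cite{GKZsw} they found a further obstruction, given by Stiefel--Whitney classes, to realization with vanishing \emph{integral} odd cohomology. Zoller~\cite{Zoller} realized the cohomology of any GKM graph by a finite $T$-CW complex. Ayzenberg, Masuda and Solomadin~\cite{AMS} obtained necessary conditions for $j$-independent graphs: the skeleta of the face poset must be acyclic in a range of degrees.

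Our second result shows that these rational conditions do not characterize the graphs of manifolds, and that Theorem~\ref{thmStable} fails for every $j\geqslant5$.

\begin{thmM}\label{thmObstr}
Let $n\geqslant 11$ and $5\leqslant k\leqslant n$. There is a bipartite $k$-independent GKM graph $\G$ of dimension $n$ and rank $k$ which is orientable and has free equivariant cohomology, but is not the graph of any GKM manifold. Moreover, no $5$-independent graph of the form $\G_V$ is the graph of a GKM manifold.
\end{thmM}

These graphs are dual to simplicial complexes which are Gorenstein* over $\Qo$, so they also pass the rational acyclicity test of~\cite{AMS}. They include torus graphs ($k=n$) and graphs of complexity one in general position ($k=n-1$). The two theorems together show that realizability does not pass from a product to its factors. We do not obtain a criterion for realizability of $\G$ itself, and the manifolds of Theorem~\ref{thmStable} may have torsion in cohomology.

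Section~\ref{secPrelim} contains the definitions and the easy implication of Theorem~\ref{thmStable}. In Section~\ref{secSkeleton} we realize the faces of dimension $<j$ inside a manifold with boundary, continuing the handle constructions of~\cite{GZ,GKZ6}. In Section~\ref{secPure} we complete it to a finite complex with the cohomology of the graph. For $j=2$ this step is a variant of Zoller's theorem; our proof uses eigenvalues of a self-map, in the spirit of Sullivan~\cite[\S12]{Sullivan}. In Section~\ref{secBundle} we modify the complex so that the tangent bundle extends over it. In Section~\ref{secThick} we thicken the complex, adapting the method of~\cite{EL,Paw}, and take the boundary. Theorem~\ref{thmObstr} is proved in Section~\ref{secObstr}.

\section{Preliminaries}\label{secPrelim}

Coefficients are rational unless indicated otherwise, and all subgroups are closed. Put $R=H^*(BT)$ and $\Lambda=\Hom(T,S^1)\subset H^2(BT)$. For $H\subset T$ put $\Lambda_H=\Hom(T/H,S^1)$. This is a sublattice of rank $\codim H$. The complex line on which a group acts by a character $\alpha$ is denoted by $V(\alpha)$.

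\subsection{GKM graphs}

\begin{defin}\label{definGraph}
A \emph{GKM graph} of dimension $n$ and rank $k$ is a finite connected $n$-valent graph $\G$ without loops, whose edges carry labels $\alpha(e)\in\Lambda/\pm1$ with the following properties.
\begin{enumerate}
\item The labels at each vertex are pairwise linearly independent and span $\Lambda\otimes\Qo$.
\item For each edge $e$ with ends $p,p'$ there is a bijection $\theta_e\colon\str(p)\to\str(p')$ between the sets of adjacent edges such that $\theta_ee=e$ and $\alpha(\theta_ef)\in\pm\alpha(f)+\Zo\alpha(e)$ for all $f$.
\end{enumerate}
The algebra $H_T^*(\G)$ consists of the functions $\phi$ from the vertex set to $R$ such that $\alpha(e)$ divides $\phi(p)-\phi(p')$ for every edge $e$ with ends $p,p'$.
\end{defin}

A GKM manifold $X$ gives such a graph, and $H_T^*(X)\cong H_T^*(\G)$ is a free $R$-module~\cite{GKM,GKZsurvey}.

Fix a sign of every label and put $\tau_p=\bigoplus_{f\in\str(p)}V(\alpha(f))$. For an edge $e$ define $\vartheta_e\colon\tau_p\to\tau_{p'}$ as follows. It is the identity on $V(\alpha(e))$. For $f\neq e$ it maps $V(\alpha(f))$ to $V(\alpha(\theta_ef))$ by $z\mapsto z$ or $z\mapsto\bar z$, according to the sign in item 2. This map commutes with $\ker\alpha(e)$.

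\begin{defin}[\cite{GKZ6}]
The graph is \emph{orientable} if the real spaces $\tau_p$ can be oriented so that all $\vartheta_e$ reverse orientation.
\end{defin}

This property does not depend on the choices made, and it holds for the graph of a GKM manifold~\cite[Sec.2.3]{GKZ6}.

\begin{lem}\label{lemNecessary}
Condition 2 of Theorem~\ref{thmStable} implies condition 1.
\end{lem}

\begin{proof}
Orientations of the spaces $\tau_p\oplus V$ on one copy of $\G$ give the required orientations of the $\tau_p$. Repeating a function on both copies and then restricting it to one copy exhibits $H_T^*(\G)$ as a graded direct summand of the free module $H_T^*(\G_V)$.
\end{proof}

\begin{con}\label{conFaces}
Let $\G$ be $j$-independent. Choose $r<j$ edges at a vertex, and let $L\subset\Lambda$ be the lattice generated by their labels. At any vertex at most $r$ labels lie in $L\otimes\Qo$. Item 2 of Definition~\ref{definGraph} therefore shows that the chosen edges lie in a unique connected $r$-valent subgraph $F$ whose labels at each vertex form a basis of $L$. We call $F$ an \emph{$r$-face}, and define $H_F\subset T$ by $\Lambda_{H_F}=L$.

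For a vertex $p\in F$ let $\nu_F\subset\tau_p$ be the sum of the lines of the edges transversal to $F$. As a representation of $H_F$ it does not depend on $p$, and the identity component of $H_F$ fixes no nonzero vector in it. Let $\dd F$ be the geometric realization of the poset of proper faces of $F$. It is a circle for $r=2$ and a closed connected surface for $r=3$.
\end{con}

\subsection{Power maps and purity}

We use the localization theorem in the following form.

\begin{lem}\label{lemLoc}
Let $G$ be a torus and $(W,W')$ a pair of finite $G$-CW complexes. Suppose that a graded submodule $M\subset H_G^*(W,W')$ restricts to zero in $H_G^*(W^K,W'^K)$ for every subtorus $K\neq1$. Then $M$ is finite dimensional.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset H^*(BG)$ be a prime other than the augmentation ideal, and let $K\neq1$ be the subtorus annihilated by the linear forms in $\mathfrak p$. Restriction to the $K$-fixed sets becomes an isomorphism after localization at $\mathfrak p$~\cite[Ch.3]{AP}. Hence $M_{\mathfrak p}=0$. Since $M$ is finitely generated, the claim follows.
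\end{proof}

A \emph{$q$-map} of a $G$-space $W$ is a self-map $\psi$ with $\psi(gw)=g^q\psi(w)$. It induces a self-map of the Borel construction $W_G$, which covers the self-map of $BG$ acting on $H^{2s}(BG)$ by $q^s$.

\begin{defin}
Let $q>1$. A cohomology, homology or rational homotopy class of degree $m$ has \emph{defect} $m-2s$ if it lies in the generalized eigenspace of $\psi$ with eigenvalue $q^s$. Classes of defect zero are called \emph{pure}.
\end{defin}

The classes of a given defect form a submodule of $H_G^*(W)$. The connecting homomorphism in the cohomology sequence of a pair raises the defect by one. If $H\subset T$ acts trivially on $W$, then $H_T^*(W)$ is obtained from $H_{T/H}^*(W)$ by a free extension of scalars. So either torus can be used to check purity, or to check that a map induces an isomorphism.

\begin{con}\label{conSplit}
Let $\Th=T\rtimes\langle c\rangle$, where $c^2=1$ and $ctc=t^{-1}$. Call a finite $\Th$-CW complex $Z$ \emph{split} if every $T$-orbit contains a $c$-fixed point. Two such points $x$ and $tx$ of one orbit satisfy $t^2x=x$. Hence for odd $q$ the formula
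\[
\psi_q(tx)=t^qx,\qquad x\in Z^c,
\]
defines a $q$-map, which is continuous on each cell. These maps commute, they cover the identity of $Z/T$, and $\psi_{-1}=c$.

Let $\ca{H}^*$ be the Leray sheaf of $Z_T\to Z/T$. Its stalks are the rings $H^*(BT_x)$, so it depends only on the identity components of the stabilizers. The map $\psi_q$ acts on $\ca{H}^{2s}$ by $q^s$. Therefore the Leray spectral sequence collapses and splits:
\begin{equation}\label{eqSplit}
H_T^m(Z)=\bigoplus_{i+2s=m}H^i(Z/T;\ca{H}^{2s}).
\end{equation}
The summand with index $i$ has defect $i$ for every odd $q>1$, and $c$ acts on it by $(-1)^s$. The same applies to every fixed set $Z^H$.
\end{con}

\section{Faces of small dimension}\label{secSkeleton}

In Sections~\ref{secSkeleton}--\ref{secThick} the graph $\G$ and the number $j$ are as in Theorem~\ref{thmStable}, and condition 1 of that theorem is assumed.

\begin{prop}\label{propSkeleton}
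There is a compact orientable smooth $\Th$-manifold $N^{2n}$ which $\Th$-equivariantly deformation retracts onto a split complex $Z$ in its interior, such that $\dim Z/T<j$ and the following hold.
\begin{enumerate}
\item $N^T$ is the vertex set of $\G$, the tangent representation at $p$ is $\tau_p$, and each edge corresponds to an invariant $2$-sphere in $Z$.
\item The pure part of $H_T^*(Z)$ is $H_T^*(\G)$.
\item If $\codim H<j$, then $H_T^*(Z^H)$ is pure.
\item For any $H\subset T$, a component $W$ of $Z^H$ either is a single orbit, or contains a vertex and has fundamental group generated by loops in $W^c$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the discs $D(\tau_p)$ and attach one piece for each face of dimension $r=1,\ldots,j-1$, in increasing order of $r$. Corners are smoothed equivariantly. With one exception, described in Step 2, the piece of an $r$-face $F$ is the handle
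\[
T\times_{H_F}\bigl(D^r\times D(\nu_F)\bigr).
\]
The element $c$ acts by inversion on $T$, trivially on $D^r$, and by conjugation on the coordinates of $\tau_p$ and $\nu_F$.

Let $N_F$ be the union of the $H_F$-fixed parts of the pieces of the proper faces of $F$. The labels of $F$ at a vertex form a basis of $\Lambda_{H_F}$, so $T/H_F$ acts on each of these parts in the standard way. Thus $N_F$ is a $2r$-manifold with orbit space $\dd F\times[0,1]$, and $T/H_F$ acts freely on $\dd N_F$ with quotient $\dd F$. The piece of $F$ will be attached along a tubular neighborhood of $\dd N_F$. This closes $N_F$ up to a manifold $X_F$ without boundary. The sets $\dd N_F$ of different $r$-faces are disjoint.

\emph{Step 1: edges.} For an edge $e$ with ends $p,p'$, the set $\dd N_e$ consists of the unit circles of the two copies of $V(\alpha(e))$. Attach the handle at the points $1$ of these circles, identifying the transversal coordinates by $\vartheta_e$. The result is orientable because $\G$ is. All later pieces are orientable and are attached along connected sets, so orientability persists.

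\emph{Step 2: $2$-faces.} The gluings of Step 1 preserve the sets of points with nonnegative real coordinates. Such points form a $c$-fixed circle $C\subset\dd N_F$, and $\dd N_F=T/H_F\times C$. The normal bundle of $N_F$ along $C$ carries an action of $H_F\rtimes\langle c\rangle$. Hence it has the form
\begin{equation}\label{eqNormal}
\bigoplus\nolimits_\chi V(\chi)\otimes_\Ro\eta_\chi,
\end{equation}
where $\chi$ runs over the characters of $\nu_F$ up to sign, and the $\eta_\chi$ are real vector bundles. If $j=4$, the transversal edges have pairwise nonproportional characters. Each $\eta_\chi$ is then a coordinate line, trivialized by its positive direction. We attach the handle using this framing.

If $j=3$, the bundles $\eta_\chi$ can be nonorientable, and we use a different piece. Write \eqref{eqNormal} as $\bigoplus_iV(\chi_i)\otimes\ell_i$ with real line bundles $\ell_i$. Identify $C$ with $S^1\times\{1\}$ in the annulus $A=S^1\times[-1,1]$, and extend the $\ell_i$ to $A$. The involution $\iota(z,s)=(\bar z,-s)$ lifts to an involution of each $\ell_i$: for the M\"obius bundle, with fibres $\Ro\sqrt z\subset\Co$, use conjugation. Choose $H'\subset T$ containing $H_F$ with index two, and extend $\chi_i$ to characters $\chi_i'$ of $H'$. Let $H'$ act on $A$ and $\ell_i$ through $H'/H_F=\langle\iota\rangle$. The piece of $F$ is
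\[
T\times_{H'}D\Bigl(\bigoplus\nolimits_iV(\chi_i')\otimes\ell_i\Bigr),
\]
with $c$ acting trivially on $A$ and $\ell_i$. Since $\iota$ interchanges the boundary circles, the part of this piece over $\dd A$ is a tubular neighborhood of $\dd N_F$, as required. The orbit space $A/\iota$ of the core $T\times_{H'}A$ is a disc. The core has two exceptional orbits, with stabilizer $H'$.

\emph{Step 3: purity of $X_F$.} Whenever $X_F$ has been constructed, it is split, and $X_F/T$ is a ball with boundary $\dd F$. Over the interior of the cell of a face $E\subseteq F$, the stabilizers have the same identity component as $H_E$. For each facet $E'$ of $F$ choose a rational vector spanning the Lie algebra of $H_{E'}/H_F$. The vectors of the facets containing $E$ form a basis of the Lie algebra of $H_E/H_F$. Monomials in the dual coordinates split the sheaf $\ca{H}^*$ of the $T/H_F$-action into constant sheaves on intersections of facets. These intersections are disjoint unions of balls. By~\eqref{eqSplit}, $H_T^*(X_F)$ is pure.

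\emph{Step 4: $3$-faces.} Here $j=4$. We first show that $\dd F$ is a sphere. The normal bundle of $N_F$ is oriented by the action of a circle, so $N_F$ and $\dd F=\dd N_F/T$ are orientable.

Put $G=T/H_F$ and $R'=H^*(BG)$, and let $\mathfrak p\subset R$ be the prime generated by the labels of $F$. Localization at $\mathfrak p$ removes the congruences along all edges with labels outside $\mathfrak p$. Hence $H_G^*(F)\otimes_{R'}R_{\mathfrak p}$ is a direct summand of the free module $H_T^*(\G)_{\mathfrak p}$. The ring $R_{\mathfrak p}$ is faithfully flat over the localization of $R'$ at the augmentation ideal, so the graded $R'$-module $H_G^*(F)$ is free.

Consider the split $G$-complex $W=\bigcup_{E\subsetneq F}X_E$ with orbit space $\dd F$. Its fixed sets of nontrivial subtori are disjoint unions of manifolds $X_E$. By Step 3 and Lemma~\ref{lemLoc}, the module $H^1(\dd F;\ca{H}^*)$ is finite dimensional. It is the middle cohomology of the cellular complex
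\[
\bigoplus_pR'\xrightarrow{d^0}\bigoplus_eR'/(\alpha(e))\xrightarrow{d^1}\bigoplus_{\dim E=2}H^*(B(H_E/H_F)).
\]
As $\ker d^0=H_G^*(F)$ is free and $\dim R'=3$, the module $\im d^0$ has depth $\geqslant2$. The module $\ker d^1$ has depth $\geqslant1$. Their quotient therefore has no nonzero finite dimensional submodule, so it vanishes. In degree zero this says $H^1(\dd F;\Qo)=0$. Thus $\dd F\cong S^2$.

The $c$-fixed set of $\dd N_F$ is a covering of $\dd F$. So $\dd N_F=G\times C$ for a $c$-fixed sphere $C$. The decomposition~\eqref{eqNormal} is defined over all of $N_F^c$, which deformation retracts onto $W^c$. By $4$-independence, the normal space of $N_F$ at a point $x\in W$ is a sum of pairwise nonisomorphic two-dimensional representations of $T_x$. By the slice theorem this splitting is continuous in $x$. Hence each $\eta_\chi$ has a finite structure group, consisting of signed permutations, and is trivial on $C$. We attach the handle using a trivialization.

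\emph{Step 5: conclusion.} The resulting manifold $N$ is a regular neighborhood of the split complex $Z=\bigcup X_F$. Item 1 holds by construction, and item 2 is the equality $H^0(Z/T;\ca{H}^*)=H_T^*(\G)$. The set $Z^H$ is the union of the $X_F$ with $H\subset H_F$ and, if $j=3$, of some isolated exceptional orbits. If $\codim H<j$, the edges at a vertex with labels in $\Lambda_H$ span a face. Each component of $Z^H$ is then an orbit or a single $X_F$, which gives item 3.

For item 4, the invariant $2$-spheres in $W$ form a connected set, whose $c$-fixed part is connected and carries its fundamental group. A core $T/H_F\times D^r$ with $r\geqslant2$ adds no generators. A core $T\times_{H'}A$ is an interval bundle with connected boundary. It adds one generator, which runs through a $c$-fixed fibre and can be closed up in the $c$-fixed part of the spheres.
\end{proof}

\section{Removing the impure classes}\label{secPure}

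The next lemma shows that the unwanted classes can be killed by attaching cells.

\begin{lem}\label{lemSpherical}
Let $E$ be a simply connected space of finite type with a based self-map. Suppose that $H^i(E)$ is pure for $i<m$. Then the Hurewicz map is an isomorphism between the parts of positive defect of $\pi_m(E)\otimes\Qo$ and $H_m(E)$.
\end{lem}

\begin{proof}
Let $E_i$ be the Postnikov section with homotopy in degrees $\leqslant i$. There are natural exact sequences
\[
0\to H^i(E_{i-1})\to H^i(E)\to\Hom(\pi_i(E),\Qo)\to H^{i+1}(E_{i-1}).
\]
We claim that for $i<m$ the ring $H^*(E_i)$ is spanned by classes of defect $\leqslant0$. If this holds for $E_{i-1}$, the sequence gives it for $\Hom(\pi_i(E),\Qo)$. It follows for $H^*(K(\pi_i(E),i))$, and then for $E_i$ by the Serre spectral sequence. For $i=m$, the outer terms of the sequence thus have no eigenvalues $q^s$ with $2s<m$, which proves the lemma.
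\end{proof}

Let $\ca{S}$ be the finite set consisting of the trivial group and all intersections of $T$-stabilizers of $Z$. Order it linearly so that a group precedes its proper subgroups. Call a cell $T/H\times D^i$ \emph{admissible} if $H\in\ca{S}$, $\codim H\geqslant j$, $i\geqslant2$, and it is attached to a component of the $H$-fixed set which contains a vertex. Such a cell does not change the set of components of any fixed set, nor the fixed sets of the groups preceding $H$. In a complex built from $Z$ with admissible cells, the fixed set of any subgroup equals that of the least member of $\ca{S}$ containing it.

\begin{prop}\label{propPure}
Attaching finitely many admissible cells to $Z$, one can obtain a complex $Y$ with the following properties.
\begin{enumerate}
\item For every $H\subset T$, restriction maps $H_T^*(Y^H)$ isomorphically onto the pure part of $H_T^*(Z^H)$.
\item If $H\in\ca{S}$ and $\codim H\geqslant j$, the components of $Y^H$ which contain a vertex are simply connected.
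\end{enumerate}
\end{prop}

\begin{proof}
Fix an odd $q>1$ prime to the orders of the groups $\pi_0(H)$, $H\in\ca{S}$. Then any $q$-map preserves the fixed sets of all $H\in\ca{S}$. Starting with $Y=Z$ and $\psi=\psi_q$, we attach cells and extend $\psi$, keeping the following condition:
\begin{equation}\label{eqDefectTwo}
H_T^*(Y^K,Z^K)\text{ is spanned by classes of defect }\geqslant2\text{ for all }K\in\ca{S}.
\end{equation}
By the exact sequence of the pair, this implies that $H_T^*(Y^K)$ is spanned by classes of nonnegative defect and has the same pure part as $H_T^*(Z^K)$. So for item 1 it suffices to make all fixed sets pure.

We treat the groups $H\in\ca{S}$ in order. By Proposition~\ref{propSkeleton}, nothing has to be done if $\codim H<j$, or for a component which is an orbit. Let $W$ be any other component of the current $Y^H$, with a vertex as base point, and put $G=T/H$.

The group $\pi_1(W)$ is generated by finitely many loops in $Z^c$, and $\psi$ fixes these pointwise. Attach cells $G\times D^2$ along them and put $\psi(g,z)=(g^q,z)$. The new relative classes have defect $2$. Now $W$ and $W_G$ are simply connected. The fixed sets in $W$ of nontrivial subtori of $G$ have already been made pure. By Lemma~\ref{lemLoc}, the part of positive defect of $H^*(W_G)$ is finite dimensional.

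Suppose that this part is nonzero, and let $m$ be its lowest degree. The vertex gives a splitting $\pi_m(W_G)=\pi_m(W)\oplus\pi_m(BG)$, and the last summand is pure. The group $\pi_m(W)$ is finitely generated. Take the preimage in it of the part of positive defect, and multiply by the order of the torsion subgroup. This gives a free abelian $\psi$-invariant subgroup $P$. By Lemma~\ref{lemSpherical}, $P\otimes\Qo$ maps isomorphically onto the part of positive defect of $H_m(W_G)$.

Represent a basis of $P$ by $a\colon\bigvee S^m\to W$, and attach $G\times\bigvee D^{m+1}$ along $a$. We have $\psi a\simeq a\varphi$ for a self-map $\varphi$ of the wedge. This homotopy and the cone of $\varphi$ extend $\psi$ to $\{1\}\times\bigvee D^{m+1}$. The rule $\psi(gx)=g^q\psi(x)$ then extends it to the new cells. Their relative equivariant cohomology is $H^*(BH)\otimes\Hom(P,\Qo)$ with the second factor in degree $m+1$, so \eqref{eqDefectTwo} is preserved. The homology of $W_G$ loses its part of positive defect in degree $m$ and is otherwise unchanged. After finitely many such steps $W$ is pure.
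\end{proof}

\section{Extension of the tangent bundle}\label{secBundle}

Let $\tau$ be the tangent bundle of $N$ restricted to $Z$, and let $Y$ be as in Proposition~\ref{propPure}.

\begin{lem}\label{lemMultiple}
For some integer $d\geqslant1$ the class $d[\tau]\in KO_T(Z)$ extends to $KO_T(Y)$.
\end{lem}

\begin{proof}
Put $\zeta=\tau\otimes\Co$. Its underlying real bundle is $2\tau$, so it suffices to show that $[\zeta]$ lies in the image of $K_T(Y)\otimes\Co\to K_T(Z)\otimes\Co$. Both groups are finitely generated modules over the coordinate ring of the complexified torus $T_\Co$. We may therefore check this after completion at each point $g\in T_\Co$.

Let $H\subset T$ be the least subgroup with $g\in H_\Co$. Over an $H$-fixed set a complex $T$-bundle $\mu$ splits into isotypic parts $\mu_\chi$. For finite $T$-CW complexes $W$, the formula $\mu\mapsto\sum_\chi\chi(g)\ch_T(\mu_\chi)$ gives a natural isomorphism
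\[
(K_T(W)\otimes\Co)^\wedge_g\cong\prod\nolimits_mH_T^{2m}(W^H;\Co).
\]
This is the description of equivariant $K$-theory due to Rosu and Knutson~\cite{Rosu}. Indeed, the formula defines a map of cohomology theories. On an orbit $T/L$ both sides vanish unless $H\subset L$, and in that case the map is the Taylor expansion at $g$ of functions on $L_\Co$.

By Proposition~\ref{propPure}, it remains to see that $\ch_T(\zeta_\chi)$ is pure on $Z^H$. Extend the differential of $c$ antilinearly to $\zeta$. Since $chc=h^{-1}$, it preserves each $\zeta_\chi$. Thus $c^*\zeta_\chi\cong\overline{\zeta_\chi}$ on the Borel construction, and $c$ acts by $(-1)^m$ on the component of $\ch_T(\zeta_\chi)$ of degree $2m$. As $\dim Z/T\leqslant3$, only the defects $0$ and $2$ occur in even degrees in~\eqref{eqSplit}. On the part of defect $2$ and degree $2m$, the element $c$ acts by $(-1)^{m-1}$. So $\ch_T(\zeta_\chi)$ is pure.
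\end{proof}

To divide by $d$ we change the complex, keeping its rational cohomology.

\begin{prop}\label{propBundle}
Attaching finitely many admissible cells to $Z$, one can obtain a simply connected complex $Y'$ such that $H^{\odd}(Y')=0$ and $[\tau]$ extends to $KO_T(Y')$.
\end{prop}

\begin{proof}
Let $\ca{B}$ be the equivariant infinite loop space representing $KO_T$~\cite[Ch.XIV]{May}, and let $y\colon Y\to\ca{B}$ represent an extension of $d[\tau]$. Let $\ca{Y}$ be the homotopy pullback of
\[
Y\xrightarrow{\ y\ }\ca{B}\xleftarrow{\ d\ }\ca{B}.
\]
The class $[\tau]$ lifts the inclusion $Z\subset Y$ to a $T$-map $Z\to\ca{Y}$. It extends to every complex over which this map extends.

Starting with $Y'=Z$, we attach admissible cells mapped to $\ca{Y}$, so that $Y'^H\to Y^H$ becomes an isomorphism on equivariant cohomology for all $H\in\ca{S}$. Again we go through $\ca{S}$ in order. Only the case of $\codim H\geqslant j$ and of a component $W'\subset Y'^H$ containing a vertex needs attention. Let
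\[
W'\to\ca{W}\to W
\]
be the corresponding components of $Y'^H$, $\ca{Y}^H$ and $Y^H$. The fibre of $\ca{Y}^H$ over a point of $W$ is an infinite loop space whose homotopy groups are annihilated by $d^2$, and $W$ is simply connected. Hence $\pi_1(\ca{W})$ is an abelian torsion group, and $\ca{W}\to W$ is a rational isomorphism on higher homotopy groups.

Put $G=T/H$. The image $\pi$ of $\pi_1(W')$ in $\pi_1(\ca{W})$ is finite, so the kernel is finitely generated. Kill the kernel by cells $G\times D^2$. Now put $E=W_G$ and $E'=W'_G$, and let $\widetilde E'$ be the universal cover of $E'$. Its deck group is $\pi$. We treat maps as inclusions, using mapping cylinders. Three facts are available.
\begin{enumerate}
\item $H_*(E,E')$ is finite dimensional, by Lemma~\ref{lemLoc} and the previous steps of the induction.
\item $H_*(E,E')$ is the space of $\pi$-coinvariants of $H_*(E,\widetilde E')$, and the latter is finite dimensional in each degree.
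\item If $H_l(E,\widetilde E')=0$ for $l<i$, where $i\geqslant2$, then the rational Hurewicz theorem gives
\[
\pi_i(\ca{W},W')\otimes\Qo\cong\pi_i(E,\widetilde E')\otimes\Qo\cong H_i(E,\widetilde E').
\]
\end{enumerate}
An element of $\pi_i(\ca{W},W')$ allows us to attach a cell $G\times D^i$ mapped to $\ca{W}$. This adds one ordinary $i$-cell to $E'$ and does not change its fundamental group.

Choose $m\geqslant3$ above the top degree of $H_*(E,E')$. For $i=2,\ldots,m-1$ in turn, attach finitely many $i$-cells so as to kill $H_i(E,\widetilde E')$. Such cells affect $H_*(E,E')$ only in degrees $i$ and $i+1$. So at the end $H_*(E,E')$ is concentrated in degree $m$. By facts 2 and 3 it has a basis coming from $\pi_m(\ca{W},W')$. Attaching the corresponding $m$-cells makes it zero. This completes the induction.

We now have $H_T^*(Y')\cong H_T^*(\G)$, the group $\pi_1(Y')$ is finite, and $[\tau]$ extends to a virtual bundle on $Y'$. This bundle is orientable, because $\tau$ is orientable and $\pi_1(Z)\to\pi_1(Y')$ is onto. So it extends over free cells $T\times D^2$ attached along generators $\gamma_1,\ldots,\gamma_s$ of $\pi_1(Y')$. The new complex $Y''$ is simply connected, and the image of
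\[
\pi_2(Y'')\to H_2(Y''_T,Y'_T;\Zo)=\Zo^s
\]
has finite index. Choose $s$ elements with independent images, and attach cells $T\times D^3$ along twice these elements. The bundle extends again, since $\pi_2(BO)=\Zo/2$, and the rational equivariant cohomology is again $H_T^*(\G)$. Rename the result $Y'$.

Finally, $H_T^*(Y')$ is a free $R$-module concentrated in even degrees. The Eilenberg--Moore spectral sequence gives $H^*(Y')=H_T^*(Y')\otimes_R\Qo$, so $H^{\odd}(Y')=0$.
\end{proof}

\section{Thickening and stable realization}\label{secThick}

By Proposition~\ref{propBundle}, there are a real $T$-vector bundle $\xi$ over $Y'$ and a real representation $U$ with $\xi|_Z\cong\tau\oplus U$. Let $\delta\geqslant2$ bound the indices $i$ of the cells $T/H\times D^i$ attached to $Z$, and put $\kappa=\dim U+2k+3\delta$.

\begin{lem}\label{lemV}
There is a complex representation $V$ such that $\G_V$ is $j$-independent and, for every $H\in\ca{S}$ with $\codim H\geqslant j$,
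\begin{enumerate}
\item the weights of $V^H$ contain $\kappa$ disjoint generating sets of $\Lambda_H$;
\item each irreducible real representation of $H$ which occurs in $U$ occurs in $V$ at least $\kappa$ times.
\end{enumerate}
\end{lem}

\begin{proof}
Add the weights one at a time. To keep $j$-independence, a new weight has to avoid finitely many subspaces of dimension $<j$. It can therefore be chosen in any prescribed coset of any sublattice of rank $\geqslant j$. This gives item 2. To get a generating set of $\Lambda_H$, first choose weights spanning a sublattice of finite index. Then keep adding a weight from a nontrivial coset of the sublattice obtained so far, until it equals $\Lambda_H$.
\end{proof}

The trivial group is among these $H$, since $k\geqslant j$. In particular, $V$ is faithful.

\begin{prop}\label{propThick}
There is a compact orientable $T$-manifold $B$, equivariantly homotopy equivalent to $Y'$, such that $(B,\dd B)$ is $2$-connected. It is obtained from $N\times D(V\oplus\Ro)$ by attaching handles in which all orbits have dimension $\geqslant j$.
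\end{prop}

\begin{proof}
Let $Z=Y_0\subset Y_1\subset\cdots\subset Y'$ be the filtration adding one cell at a time. We construct manifolds $B_s$, equivariant homotopy equivalences $h\colon B_s\to Y_s$, and isomorphisms
\begin{equation}\label{eqTangent}
\tau B_s\oplus U\cong h^*\xi\oplus V\oplus\Ro,
\end{equation}
where $\tau B_s$ is the tangent bundle. Start with $B_0=N\times D(V\oplus\Ro)$. Each handle will have the form $T\times_L(D^l\times D(P))$, where $P$ is a representation of $L$ with $\dim P^L>\delta$.

Let the next cell $T/H\times D^i$ be attached along $a\colon S^{i-1}\to Y_s^H$. Call an irreducible real representation of $H$ \emph{special} if it is trivial or occurs in $U$. Lemma~\ref{lemV} and~\eqref{eqTangent} give two estimates. First, at a point of $B_s^H$ each special representation occurs in the tangent space at least $2k+3\delta$ times. Second, for $L\supsetneq H$ the codimension of $B_s^L$ in $B_s^H$ is at least $2\kappa-\dim U>\delta$.

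The pair $(B_s^H,\dd B_s^H)$ is $\delta$-connected. Indeed, read the handle decomposition backwards. Then $B_s^H$ is built from its boundary by attaching the sets $T\times_L(D^l\times D(P^H))$, $L\supset H$, along $T\times_L(D^l\times S(P^H))$, and finally $N^H\times D(V^H\oplus\Ro)$ along its boundary. Up to homotopy, this adds only cells of dimension $>\delta$.

So $a$ is homotopic to $hb$ for some $b\colon S^{i-1}\to\dd B_s^H$. By the second estimate and general position, we may assume that all points in the image of $b$ have stabilizer exactly $H$. The points of $\dd B_s$ with this stabilizer form a principal $T/H$-bundle over a manifold of dimension $>2\delta$. Deform the projection of $b$ to an embedding and lift the homotopy. Then $b$ defines an equivariant embedding $T/H\times S^{i-1}\subset\dd B_s$.

Let $\nu$ be its normal bundle restricted to $S^{i-1}$. Then
\[
b^*\tau B_s\oplus U\cong\Ro^{\codim H+i}\oplus\nu\oplus U
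\]
as $H$-bundles. The map $hb$ extends over the new cell, so~\eqref{eqTangent} trivializes this bundle. Consider its isotypic parts separately. A nonspecial part is a part of $\nu$, which is thus trivialized. A special part is a stabilization of a part of $\nu$ of multiplicity $>\delta$. We are in the stable range, so its trivialization is homotopic to a stabilized one.

We obtain a framing $\nu\cong S^{i-1}\times P$ with $\dim P^H>\delta$. Attach $T\times_H(D^i\times D(P))$ using it. By the choice of framing, both $h$ and~\eqref{eqTangent} extend over the handle. Since $i\geqslant2$, orientability is preserved. The connectivity of $(B,\dd B)$ is the case $H=1$ of the argument above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmStable}]
Condition 3 implies condition 2, which implies condition 1 by Lemma~\ref{lemNecessary}. Assume condition 1 and put $X=\dd B$. The manifold $B$ is simply connected and $(B,X)$ is $2$-connected, so $X$ is connected and simply connected. Consider the exact sequence
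\[
H^i(B)\to H^i(X)\to H^{i+1}(B,X)\cong H_{\dim B-i-1}(B).
\]
The dimension of $B$ is odd and $H^{\odd}(B)=0$. Hence both outer terms vanish for odd $i$, and $H^{\odd}(X)=0$.

The handles contain no orbits of dimension $\leqslant1$. So the fixed points of $X$ are the points $(p,\pm1)\in N\times S(V\oplus\Ro)$, with tangent representations $\tau_p\oplus V$. The action is therefore effective and $j$-independent. The manifold $X$ contains two copies of the sphere of each edge of $\G$, and the spheres $\{p\}\times S(V(\beta)\oplus\Ro)$ for the weights $\beta$ of $V$. These account for all tangent weights, so the graph of $X$ is $\G_V$.
\end{proof}

\section{Homology cobordism and non-realizable graphs}\label{secObstr}

\subsection{The obstruction}

Let $\Theta$ be the group of oriented rational homology $3$-spheres modulo smooth rational homology cobordism, and let $\ca{L}\subset\Theta$ be the subgroup generated by lens spaces. The following condition is modelled on the Cohen--Sullivan obstruction to resolving a homology manifold~\cite{SullivanSing}. Homology $3$-spheres bounding orbit spaces of torus manifolds also appear in~\cite{Solomadin}.

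\begin{prop}\label{propObstr}
Let $\G$ be the graph of a GKM manifold $X$ with a $5$-independent action. Then $\dd E$ is a $2$-sphere for each $3$-face $E$, and $\dd F$ is a rational homology $3$-sphere for each $4$-face $F$. Orient these manifolds, and let $[F:E]=\pm1$ be the resulting incidence numbers. There exist elements $s_E\in\Theta/\ca{L}$ such that, for every $4$-face $F$,
\begin{equation}\label{eqObstr}
[\dd F]=\sum_{E\subset F,\ \dim E=3}[F:E]\,s_E\quad\text{in }\Theta/\ca{L}.
\end{equation}
\end{prop}

\begin{proof}
For a face $F$ of dimension $r\leqslant4$ let $X_F$ be the corresponding face submanifold. It is closed and orientable, it has dimension $2r$, and the $r$-torus $T/H_F$ acts on it effectively. Every component of the fixed set of a subtorus in $X_F$ contains a $T$-fixed point, and $Q_F=X_F/T$ is rationally acyclic (\cite{MasPan}, see~\cite[Lm.3.4, Prop.3.10]{AMS}).

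Let $L\subset T/H_F$ be the stabilizer of a point, and $l=\dim L$. Moving to a $T$-fixed point inside the fixed set of the identity component $L^0$, we see that the normal representation of $L^0$ is the standard one on $\Co^l$. So $L=L^0\times L'$, where the finite group $L'$ acts trivially on $\Co^l$. The slice is $\Co^l\oplus\Ro^{r-l}$, and $L'$ preserves its orientation. Thus $Q_F$ is locally modelled on
\[
\Ro_{\geqslant0}^l\times(\Ro^{r-l}/L'),\qquad L'\subset SO(r-l)\text{ finite abelian}.
\]
If $r-l\leqslant3$, the second factor is a Euclidean space. If $r-l=4$, it is the cone over $S^3/L'$. When $L'$ lies in a maximal torus, $S^3/L'$ is a lens space or a sphere. Otherwise $L'$ is conjugate to the group of all diagonal matrices in $SO(3)$ or in $SO(4)$, and $S^3/L'$ is a sphere. Hence $Q_F$ is an orientable PL manifold with boundary $\bigcup_{E\subsetneq F}Q_E$, except that for $r=4$ it may have finitely many interior points whose links are lens spaces.

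By acyclicity, $Q_F$ is a disc for $r\leqslant2$. For a $3$-face $E$ we get $\dd E\cong\dd Q_E\cong S^2$, and $Q_E=D^3\#\Sigma_E$ with a rational homology sphere $\Sigma_E$. For a $4$-face it follows that
\[
\dd Q_F\cong\dd F\;\#\;\mathop{\#}_{E\subset F}\bigl([F:E]\,\Sigma_E\bigr).
\]
This is a rational homology sphere, by duality. Remove from $Q_F$ a regular neighborhood of an interior tree containing all the singular points. What remains is a rational homology cobordism from $\dd Q_F$ to a connected sum of lens spaces. It is smoothable, being a PL $4$-manifold. So~\eqref{eqObstr} holds with $s_E=-[\Sigma_E]$.
\end{proof}

Any single equation~\eqref{eqObstr} can be solved. We will find a graph for which the whole system cannot.

\subsection{The examples}

\begin{lem}\label{lemSigma}
There is a $\Zo/2$-homology $3$-sphere $\Sigma$ with an orientation-reversing diffeomorphism $g$ of finite order, such that $[\Sigma]$ has order two in $\Theta/\ca{L}$.
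\end{lem}

\begin{proof}
Let $\Sigma$ be the double cover of $S^3$ branched over the knot $8_{18}$, the closure of the braid $(\sigma_1\sigma_2^{-1})^4$. In its standard position this knot is preserved by an orientation-reversing isometry of finite order, which lifts to $g$. In particular, $2[\Sigma]=0$ in $\Theta$.

The linking form of $\Sigma$ is presented, up to sign, by the Goeritz matrix~\cite{GL}
\[
\begin{pmatrix}3&-1&0&-1\\-1&3&-1&0\\0&-1&3&-1\\-1&0&-1&3\end{pmatrix},
\]
of determinant $45$. The vectors $(1,1,1,1)$, $(1,-1,1,-1)$, $(1,0,-1,0)$, $(0,1,0,-1)$ form a basis over $\Zo[1/2]$, in which the form is diagonal with entries $4,20,6,6$. So the $3$-primary part of the linking form is $\pm(x^2+y^2)/3$ on $(\Zo/3)^2$. It has no nonzero isotropic element.

By Lisca's theorem~\cite{Lisca}, in the form given in~\cite[Prop.2.5]{ACP}, the torsion subgroup of $\ca{L}$ is generated by lens spaces admitting an orientation-reversing diffeomorphism. These are the $L(a,b)$ with $b^2\equiv-1\pmod a$, so $3\nmid a$. If $[\Sigma]\in\ca{L}$, then a connected sum of $\Sigma$ with such lens spaces bounds a rational homology ball. Its linking form then has a subgroup equal to its own orthogonal complement. The $3$-primary part shows that this is impossible.
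\end{proof}

\begin{con}\label{conK}
Let $M\to S^1$ be the mapping torus of $g$. Its orientation line bundle $\lambda$ is pulled back from $S^1$. We claim that $\eta=\tau M\oplus\lambda$ is stably trivial. It is orientable and $H^2(M;\Zo/2)=0$, so it is trivial outside a point. It is thus induced from $S^4$. Since $M$ is nonorientable, only the parity of its class in $\pi_4(BSO)=\Zo$ matters, and the parity is detected by $w_4$. Now
\[
w_4(\eta)[M]=w_4[M]+w_1w_3[M]=\chi(M)+w_3[\Sigma]=0\pmod2,
\]
which proves the claim.

Let $n\geqslant11$ and $m=n-6$. Embed $M$ in $S^{n-2}=\dd D^{n-1}$. The normal bundle has rank $m>4$, so by the claim it is $\lambda\oplus\Ro^{m-1}$. A tubular neighborhood of $M$ is therefore the mapping torus of $g\times\rho$ on $\Sigma\times D^m$, where $\rho$ is a reflection. Along this neighborhood glue to $D^{n-1}$ the mapping torus of $g\times\rho$ on $\Cone(\Sigma)\times D^m$, and call the resulting polyhedron $P$. It is homotopy equivalent to the mapping cone of $M\to S^1$. Since $g$ reverses orientation, $P$ is rationally acyclic.

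Let $K$ be the barycentric subdivision of a triangulation of the double of $P$. It is a PL manifold of dimension $n-1$ outside a closed manifold $S$ of dimension $n-5$, formed by the cone points. Along $S$ it is modelled on $\Cone(\Sigma)\times\Ro^{n-5}$. It is orientable, since $g\times\rho$ preserves orientation. So $K$ is an orientable $\Zo_{(2)}$-homology manifold with the rational homology of a sphere. In particular, it is Gorenstein* over $\Qo$.

A fibre $\Cone(\Sigma)\times\{0\}$, together with the cone over its boundary inside $D^{n-1}$, forms an integral $4$-cycle $z$ in $K$. It meets $S$ transversally in exactly one point.
\end{con}

\begin{proof}[Proof of Theorem~\ref{thmObstr}]
Being a barycentric subdivision, $K$ has a proper vertex coloring in $n$ colors. Let $\G$ be its dual graph. Choose $a_1,\ldots,a_n\in\Lambda$ such that any $k$ of them are linearly independent. Label an edge by $a_i$ if the dual $(n-2)$-simplex misses the color $i$. With the color-preserving bijections $\theta_e$, this is a $k$-independent GKM graph of dimension $n$ and rank $k$. It is bipartite because $K$ is orientable. All $\vartheta_e$ are identity maps, so opposite orientations of $\tau_p$ on the two parts show that $\G$ is orientable.

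The coloring defines a Davis--Januszkiewicz $T^n$-space over $\Cone(K)$ whose equivariant cohomology is the face ring $\Qo[K]$~\cite[Sec.4,5]{DJ}. This ring is Cohen--Macaulay, so the space has no odd cohomology. Restrict the action along $(a_1,\ldots,a_n)\colon T\to T^n$. The restricted action is equivariantly formal, and its orbits of dimension $\leqslant1$ form the graph $\G$. By the Chang--Skjelbred lemma~\cite{CS}, its equivariant cohomology is $H_T^*(\G)$. Hence this module is free.

For $r\leqslant4$, the $r$-faces $F$ of $\G$ correspond to the simplices $\sigma$ of $K$ of codimension $r$, and $\dd F$ is the barycentric subdivision of $\lk\sigma$. These are also faces of any $5$-independent graph $\G_V$. Suppose that $\G$, or such a $\G_V$, is the graph of a GKM manifold. Orient the simplices and their links compatibly with $K$. The numbers $[F:E]$ then agree, up to a common sign, with the simplicial incidence numbers. So Proposition~\ref{propObstr} says that the chain
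\[
o=\sum_{\dim\sigma=n-5}[\lk\sigma]\,\sigma=\sum_{\sigma\subset S,\ \dim\sigma=n-5}[\Sigma]\,\sigma\ \in\ C_{n-5}(K;\Theta/\ca{L})
\]
is a boundary.

The group $\Qo/\Zo_{(2)}$ is divisible. By Lemma~\ref{lemSigma}, there is a homomorphism $\varphi\colon\Theta/\ca{L}\to\Qo/\Zo_{(2)}$ with $\varphi([\Sigma])=1/2$. Let $u\in H^{n-5}(K;\Zo_{(2)})$ be Poincar\'e dual to $z$. Since $z$ meets $S$ transversally in one point, the reduction of $u$ modulo $2$ is nonzero on the mod $2$ fundamental class of $S$. Therefore
\[
\langle u,\varphi_*o\rangle=1/2\neq0\quad\text{in }\Qo/\Zo_{(2)},
\]
and $o$ is not a boundary. This contradiction proves the theorem.
\end{proof}

\end{document}
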